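\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par{\itshape Remark:}}{\par}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\RM}{{\rm RM}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the PMEPR and the Number of Low-PMEPR Cosets of the Generalized First-Order Reed--Muller Code}
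\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt constructed cosets of the generalized first-order Reed--Muller code $\RM_q(1,m)$ from a pair of short sequences, called a kernel, and bounded their peak-to-mean envelope power ratio (PMEPR). In this paper the best possible form of his bound is determined for every kernel and every even $q$. It is then shown how many cosets with low PMEPR exist altogether. For each fixed $C>2$, the logarithm of the number of cosets with PMEPR at most $C$ is of order $2^m(\ln m)/m$, whereas the known algebraic constructions give $O(m\ln m)$. If $C\to\infty$ and $C=o(m)$, this logarithm is asymptotic to
\[
\frac{2^m\,C\ln(m/C)}{4\sin^2(\pi/q)\,m\ln q},
\]
which determines the optimal code rate. Finally, it is proved that every coset has PMEPR at least $2-170(1+\ln m)/q^2$, so that the Golay cosets are asymptotically optimal over large alphabets.
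\end{abstract}

\section{Introduction}

One way to limit the peak-to-mean envelope power ratio (PMEPR) in orthogonal frequency-division multiplexing is to transmit only words of a suitable block code. Unions of cosets of the generalized first-order Reed--Muller code $\RM_q(1,m)$ are attractive for this purpose, because each coset can be decoded by fast transforms. Davis and Jedwab \cite{DJ} found $m!/2$ cosets with PMEPR at most $2$, and Paterson \cite{Pat} extended their result to all even $q$ and to larger PMEPR.

Parker and Tellambura \cite{PT} applied the Rudin--Shapiro recursion to general starting pairs, or kernels. The main theorem of Schmidt \cite[Theorem~10 and Corollary~15]{Sch} turns a kernel $(a,b)$ of length $2^k$ into at most $m!$ complete cosets. It bounds their PMEPR by a sum of absolute values of correlations, written $\Phi(a)\star\Phi(b)/2^k$. Schmidt showed that this bound is attained in several cases and asked for kernels with PMEPR close to $2$. He also conjectured, at least for small $m$, that no coset has PMEPR below $2$ when $4\mid q$.

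Later work produced more sequences from near-complementary seeds \cite{YG}, complementary sets \cite{Sch07}, and para-unitary matrices \cite{WMGX}. For a fixed seed or set size, these constructions give $\exp(O(m\ln m))$ cosets, so the rate is $O(2^{-m}m\ln m)$. Much more is possible if the code need not be a union of cosets. Sharif and Hassibi \cite{SH} obtained positive rate with bounded PMEPR, and a recent preprint \cite{OAI} gives binary sequences whose PMEPR tends to $1$. To our knowledge, the best rate of a union of cosets with bounded PMEPR has not been determined before, even in order of magnitude.

This paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:constr} we first give the optimal form of Schmidt's theorem (Theorem~\ref{thm:kernel}). We then show that each of its cosets is surrounded by $\exp(\Omega(2^m(\ln m)/m))$ cosets of nearly the same PMEPR (Theorem~\ref{thm:many}). Section~\ref{sec:lower} contains a lower bound on the PMEPR of every coset (Theorem~\ref{thm:two}) and a converse to Theorem~\ref{thm:many} (Theorem~\ref{thm:few}). The resulting formula for the optimal rate, our main result, is Corollary~\ref{cor:main}. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:concl} states what remains open.

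\section{Notation and Preliminaries}
\label{sec:prelim}

We write $n=2^m$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and $\T$ is the unit circle. The integer $q$ is even, $\xi=e(1/q)$, $\mu_q$ is the set of $q$th roots of unity, and
\[
d=|\xi-1|=2\sin(\pi/q).
\]
Except in Theorem~\ref{thm:two}, $q$ is fixed and $m\to\infty$. Implied constants may depend on $q$ and on any other quantity that has been declared fixed.

\subsection{Cosets and Their PMEPR}

We identify $0\le i<n$ with its binary digits $(i_0,\dots,i_{m-1})$. A function $f:\Z_2^m\to\Z_q$ has the polyphase sequence $\Psi(f)=(\xi^{f(i)})_{0\le i<n}$ and the generating polynomial
\[
F(z)=\sum_{i}\xi^{f(i)}z_0^{i_0}\cdots z_{m-1}^{i_{m-1}}.
\]
The PMEPR of a polyphase sequence $X$ is $n^{-1}\max_\theta|\sum_iX_ie(i\theta)|^2$. The code $\RM_q(1,m)$ consists of the functions $w+\sum_jw_jx_j$ with coefficients in $\Z_q$, and its minimum Hamming distance is $n/2$.

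\begin{definition}
Let $P(f)$ be the largest PMEPR of a word in the coset $f+\RM_q(1,m)$. Let $N_q(m,C)$ be the number of cosets with $P(f)\le C$, and put
\[
\Xi=\Xi_q(m,C)=\frac{n\ln(m/C)}{d^2\,m\ln q}.
\]
\end{definition}

Adding $w_jx_j$ to $f$ replaces $z_j$ by $\xi^{w_j}z_j$ in $F$. Hence
\begin{equation}
\label{eq:P}
P(f)=\frac1n\max\big\{|F(z)|^2:\ z_j=\xi^{w_j}e(2^j\theta),\ \theta\in\R,\ w\in\Z_q^m\big\}.
\end{equation}

\subsection{Characters}

Let $\cG=(\R/\Z)^2\times\Z_q^m$. Integrals over $\cG$ refer to the uniform probability measure. For $g=(\phi,\theta,w)\in\cG$ and $X\in\Cn^n$ define
\[
\psi_i(g)=e(\phi+i\theta)\,\xi^{\sum_jw_ji_j},\qquad
L_X(g)=\re\sum_iX_i\psi_i(g),\qquad \|X\|=\max_gL_X(g).
\]
Then $\|\cdot\|$ is a norm and $P(f)=\|\Psi(f)\|^2/n$. The $\psi_i$ are distinct nontrivial characters of $\cG$, and each product $\psi_i\psi_j$ is nontrivial too. Put $K=n^{-1}\sum_i\psi_i$.

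\begin{lemma}
\label{lem:spec}
Fix $c>0$.

(i) The set where $|K|\ge m^{-c}$ has measure at most $(2q)^{-m}e^{o(m)}$.

(ii) Uniformly for $|\tau_i|\le1$, the set where $|n^{-1}\sum_i\tau_i\psi_i^2|\ge m^{-c}$ has measure at most $q^{-m}e^{o(m)}$.
\end{lemma}
\begin{IEEEproof}
Let $t_j=2^j\theta+w_j/q\in\R/\Z$, so that $|K(g)|=\prod_j|\cos\pi t_j|$. Put $s_j=qt_j=2^jq\theta$. Given $\theta$, the $t_j$ are independent and uniform among the solutions of $qt_j=s_j$. Given $s_{j+1}$, the value $s_j$ is uniform among the two solutions of $2s_j=s_{j+1}$. Therefore, given $t_{j+1},\dots,t_{m-1}$, the value $t_j$ is uniform on $2q$ equally spaced points, and $2t_j$ is uniform on $q$ equally spaced points. The distribution of $t_{m-1}$ is a mixture of distributions of this kind.

Let $p$ be an even integer. The mean of $|\cos\pi t|^p$ over $r$ equally spaced points is at most $\kappa_p(r)=1/r+\cos^p(\pi/2r)$. Integrating over $t_0,t_1,\dots$ in turn gives
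\[
\int|K(g)|^p\,dg\le\kappa_p(2q)^m,\qquad\int|K(2g)|^p\,dg\le\kappa_p(q)^m.
\]
A product of characters has integral $0$ or $1$. So the $p$th moment of the sum in (ii) is largest when all $\tau_i=1$, and then the sum is $K(2g)$. Both claims follow from Markov's inequality, since $\kappa_p(r)\to1/r$ as $p\to\infty$.
\end{IEEEproof}

\section{Constructions of Cosets with Low PMEPR}
\label{sec:constr}

\subsection{Cosets from a Kernel}

Let $a,b:\Z_2^k\to\Z_q$ have generating polynomials $A$ and $B$, and define
\[
\Lambda(a,b)=2^{-k}\max_{y\in\T^k}\big(|A(y)|^2+|B(y)|^2\big).
\]
Write $|A(y)|^2+|B(y)|^2=\sum_uc_uy^u$, where $u\in\{-1,0,1\}^k$. The sequences $\Phi(a),\Phi(b)$ of \cite{Sch} are the coefficient sequences of $A,B$ after the substitution $y_\alpha=t^{4^\alpha}$. The integers $\sum_\alpha u_\alpha4^\alpha$ are distinct, so Schmidt's quantity is
\begin{equation}
\label{eq:star}
\Phi(a)\star\Phi(b)=\sum_u|c_u|\ \ge\ 2^k\Lambda(a,b).
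\end{equation}

\begin{theorem}
\label{thm:kernel}
Fix $a,b:\Z_2^k\to\Z_q$. For $m>k$ and a permutation $\pi$ of $\{0,\dots,m-1\}$, let
\begin{align*}
f_\pi&=a(x_{\pi(0)},\dots,x_{\pi(k-1)})(1-x_{\pi(k)})+b(x_{\pi(0)},\dots,x_{\pi(k-1)})\,x_{\pi(k)}\\
&\quad+\frac q2\sum_{\alpha=k}^{m-2}x_{\pi(\alpha)}x_{\pi(\alpha+1)}.
\end{align*}
Then $P(f_\pi)\le\Lambda(a,b)$. Moreover, for each fixed $\eps>0$, we have $P(f_\pi)>\Lambda(a,b)-\eps$ for all but a fraction $O(1/m)$ of the permutations.
\end{theorem}

Thus, for every even $q$, the least bound valid for all $m$ and $\pi$ is $\Lambda(a,b)$. The upper bound is the Rudin--Shapiro identity in the multivariate form familiar from \cite{PT}, \cite{FJP}. The new point is that it is always sharp, which rests on the following lemma. Put
\[
U(z)=\frac1{\sqrt2}\begin{pmatrix}1&z\\1&-z\end{pmatrix}.
\]

\begin{lemma}
\label{lem:steer}
Let $r\ge1$ and $L=8r+2$. There are $\zeta_1,\dots,\zeta_L\in\T$ with the following property. For each $v\in\Cn^2$ there are signs $s_l=\pm1$ such that the first entry of $U(s_L\zeta_L)\cdots U(s_1\zeta_1)v$ has modulus at least $(1-O(2^{-r}))|v|$.
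\end{lemma}
\begin{IEEEproof}
For $s=\pm1$, multiplying out shows that $U(s)U(e(\beta))U(s)U(1)$ equals ${\rm diag}(1,e(s\beta))$ up to a factor in $\T$. Use one such block for each $\beta=2^{-2},\dots,2^{-r-1}$. The signed sums of these numbers come within $2^{-r-1}$ of every point of $\R/\Z$. Also $U(z)=U(1)\,{\rm diag}(1,z)$. So $4r+1$ factors with prescribed $\zeta_l$ and suitable signs approximate any $U(z)$ within $O(2^{-r})$, up to a factor in $\T$.

We do this twice, to approximate $U(z')U(z)$. Choose $z$ so that the two entries of $U(z)v$ have equal modulus, and choose $z'$ to align their phases. The first entry of $U(z')U(z)v$ then has modulus $|v|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:kernel}]
Let $F$ be the generating polynomial of $f_\pi$, and let $y=(z_{\pi(0)},\dots,z_{\pi(k-1)})$. By induction on $m$, the value $F(z)/\sqrt n$ is the first entry of
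\begin{equation}
\label{eq:prod}
U(z_{\pi(m-1)})\cdots U(z_{\pi(k)})\;2^{-k/2}\begin{pmatrix}A(y)\\B(y)\end{pmatrix}.
\end{equation}
The matrices are unitary, so \eqref{eq:P} gives the upper bound.

Now fix $r$ and put $L=8r+2$. For all but a fraction $O(1/m)$ of the permutations, the positions
\[
\pi(0),\dots,\pi(k-1),\quad\pi(m-L),\dots,\pi(m-1)
\]
differ pairwise by at least $2r$. For these positions $j$ we can prescribe the binary digits $j+1,\dots,j+2r$ of $\theta$ independently, and so prescribe $e(2^j\theta)$ within $O(4^{-r})$. We use this to put $y$ near a point attaining $\Lambda(a,b)$, and to put the last $L$ variables near $\zeta_1,\dots,\zeta_L$.

Take $w_j=0$ except at the last $L$ positions. The vector $v$ on which the last $L$ matrices in \eqref{eq:prod} act has $|v|^2\ge\Lambda(a,b)-O(4^{-r})$. Choosing $w_j\in\{0,q/2\}$ at the last $L$ positions realizes the signs of Lemma~\ref{lem:steer} and does not affect $v$. Hence $P(f_\pi)\ge\Lambda(a,b)-O(2^{-r})$, with a constant independent of $r$ and $m$. Take $r$ large.
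\end{IEEEproof}

\subsection{Large Unions of Cosets}

We now change a coset representative on a sparse set $D$, whose indicator function is denoted by $\one_D$.

\begin{theorem}
\label{thm:many}
Fix $C_0\ge1$ and $\eps>0$. Let $f_0:\Z_2^m\to\Z_q$ satisfy $P(f_0)\le C_0$, and let $C_0+\eps\le C=o(m)$. Then at least
\[
\exp\big((1-o(1))(\sqrt C-\sqrt{C_0})^2\,\Xi\big)
\]
distinct cosets have a representative $f_0+\one_D$ with $P(f_0+\one_D)\le C$.
\end{theorem}

The proof starts with a random set and halves it three times. Each halving uses the pigeonhole method of Beck \cite{Beck} and Spencer \cite{Spe}; repeated halving is a standard rounding device \cite{LSV}. To obtain the sharp constant, we track an exponential sum that makes the variances of the steps add. We need one consequence of the bounded differences inequality \cite{McD}: two subsets of $\{\pm1\}^k$, each containing a fraction at least $e^{-h}$ of the cube, are at Hamming distance at most $\sqrt{2hk}$.

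\begin{IEEEproof}
Fix $0<\eta<1/4$ and put
\[
t=(1-\eta)(\sqrt C-\sqrt{C_0})\sqrt n,\qquad\delta=\frac{t^2}{(1+\eta)^2d^2\,nm\ln q}.
\]
Then $t=\Omega(\sqrt n)$ and $\delta=\Theta(C/m)$. With $X=\Psi(f_0)$ and $u_i=(\xi-1)X_i$ we have
\[
\Psi(f_0+\one_D)=(1-\delta+\delta\xi)X+Y,\qquad Y_i=u_i(\one_D(i)-\delta).
\]
Since $|1-\delta+\delta\xi|\le1$, it suffices to find many sets $D$ with $\|Y\|\le(1+o(1))t$.

\emph{Step 1: Discretization.}
Let $\cN\subset\cG$ consist of the $m^2nq^m$ points with $m\phi\in\Z$ and $mn\theta\in\Z$. By Bernstein's inequality for trigonometric polynomials, $\|Y\|\le(1+O(1/m))\max_\cN L_Y$. For $g\in\cN$ put $c_i(g)=\re(u_i\psi_i(g))$, so that
\[
\sum_ic_i(g)^2=\frac{d^2n}2+\frac12\re\sum_iu_i^2\psi_i(g)^2.
\]
Call $g$ exceptional if this exceeds $(1+\eta)d^2n/2$. In that case $|n^{-1}\sum_i(u_i/d)^2\psi_i^2|\ge\eta-O(1/m)$ on the whole cell of measure $1/|\cN|$ around $g$. By Lemma~\ref{lem:spec}(ii), there are at most $ne^{o(m)}$ exceptional points.

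Let $s(g)=\delta d^2n$ at exceptional points and $s(g)=(1+\eta)\delta d^2n/2$ elsewhere. Then $\delta\sum_ic_i(g)^2\le s(g)$ and $t^2/s(g)\ge m\ln q$. Moreover,
\begin{equation}
\label{eq:tail}
\sum_{g\in\cN}e^{-t^2/(2s(g))}\le m^2nq^{-\eta m}+ne^{o(m)}q^{-m/2}\le n^{1-\eta}e^{o(m)}.
\end{equation}
Put $\lambda(g)=t/s(g)=\Theta(m/t)$. We often omit the argument $g$.

\emph{Step 2: The random set.}
We construct $D_0\supseteq D_1\supseteq D_2\supseteq D_3$. Write $p_l=2^{l-3}$ and
\[
M_l(g)=\sum_ic_i(g)\big(p_l\one_{D_l}(i)-\delta\big).
\]
The sets will satisfy, uniformly for $g\in\cN$,
\begin{enumerate}
\item[(a)] $M_l(g)\le t+o(\sqrt n)$;
\item[(b)] $\sum_{g\in\cN}\exp\big(\lambda(M_l-t)+(1-p_l)\lambda^2s/2\big)\le n^{1-\eta}e^{o(m)}$;
\item[(c)] $p_l|D_l|=\delta n+o(n/m)$ and $p_l\sum_{i\in D_l}c_i(g)^2\le s(g)+o(n/m)$.
\end{enumerate}

Put each $i$ in $D_0$ independently with probability $8\delta$. The variables $\one_{D_0}(i)/8-\delta$ are bounded and centered, with variance at most $\delta/8$. Hence
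\[
\E\,e^{\nu M_0}\le e^{(1+o(1))\nu^2s/16}\qquad\text{for }\nu=o(1).
\]
Taking $\nu=8\lambda$ gives $\Pr(M_0(g)>t)\le q^{-(4-o(1))m}$, while $|\cN|\le m^2q^{2m}$. Taking $\nu=\lambda$ and using \eqref{eq:tail} bounds the expectation of the sum in (b) by $n^{1-\eta}e^{o(m)}$. Hoeffding's inequality gives (c). So $D_0$ satisfies (a)--(c) with probability $1-o(1)$.

\emph{Step 3: Halving.}
Suppose that $l\le2$ and that $D_l$ satisfies (a)--(c). For $\sigma\in\R^{D_l}$ put $R_\sigma(g)=p_l\sum_{i\in D_l}\sigma_ic_i(g)$. If $\sigma$ is a sign vector and $D_{l+1}=\{i:\sigma_i=1\}$, then $M_{l+1}=M_l+R_\sigma$. The function
\[
Q(\sigma)=\sum_{g\in\cN}\exp\big(\lambda(M_l+|R_\sigma|-t)+(1-p_{l+1})\lambda^2s/2\big)
\]
is even and convex. For uniformly random signs, (c) gives $\E\,e^{\lambda|R_\sigma|}\le2e^{p_l\lambda^2s/2+o(m)}$. So $\E Q\le n^{1-\eta}e^{o(m)}$ by (b). Let $\cK$ be the symmetric convex set defined by
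\[
Q(\sigma)\le4\,\E Q,\qquad\Big|\sum_i\sigma_i\Big|\le n^{2/3},\qquad\Big|\sum_i\sigma_ic_i(g)^2\Big|\le n^{2/3}\quad(g\in\cN).
\]
By the inequalities of Markov and Hoeffding, $\cK$ contains at least half of the sign vectors.

Put $\beta(g)=\max\{t-M_l(g),1\}$. Label each sign vector in $\cK$ by the list of nearest integers to $R_\sigma(g)/(2\beta(g))$, $g\in\cN$. A nonzero entry forces the corresponding term of $Q(\sigma)$ to be at least $1$. Thus a label has at most $n^{1-\eta}e^{o(m)}$ nonzero entries, each of size $O(n)$. It follows that some set $\cA\subseteq\cK$ of equally labeled vectors contains a fraction at least $\exp(-n^{1-\eta/2})$ of all sign vectors.

Applying the distance bound to $\cA$ and $-\cA$, we find $\sigma',\sigma''\in\cA$ that agree in only $O(n^{1-\eta/4})$ places. The vector $\sigma^*=(\sigma'-\sigma'')/2$ lies in $\cK$ and satisfies $|R_{\sigma^*}|\le\beta$. Its entries are $\pm1$, apart from $O(n^{1-\eta/4})$ zeros. By Hoeffding's inequality we can replace the zeros by signs so that every $R_{\sigma^*}(g)$ changes by $o(\sqrt n)$. Use the resulting sign vector to define $D_{l+1}$.

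Now (a) follows from $|R_{\sigma^*}|\le\beta$. Condition (b) follows from the bound on $Q(\sigma^*)$, because $\lambda\cdot o(\sqrt n)=o(m)$. Condition (c) follows from the linear constraints defining $\cK$.

\emph{Step 4: Counting.}
For $D=D_3$ we have $M_3=L_Y$, so $\|Y\|\le(1+o(1))t$, and $|D|=(1+o(1))\delta n$. We have shown that $D_0$ contains such a set with probability $1-o(1)$. A given $D$ lies in $D_0$ with probability $(8\delta)^{|D|}$. So the number of these sets is at least $\exp((1-o(1))\delta n\ln(1/\delta))$. They give distinct cosets, as $|D|=o(n)$. Finally,
\[
\delta n\ln(1/\delta)=(1+o(1))\Big(\frac{1-\eta}{1+\eta}\Big)^2(\sqrt C-\sqrt{C_0})^2\,\Xi,
\]
and $\eta$ is arbitrarily small.
\end{IEEEproof}

\begin{remark}
At most $\exp((1/2+o(1))\delta n\ln(1/\delta))$ sets lie within distance $\delta n/2$ of a given set. A greedy selection therefore keeps asymptotically half of the rate and gives minimum Hamming distance $\Omega(Cn/m)$.
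\end{remark}

\section{Lower Bounds on the PMEPR}
\label{sec:lower}

\subsection{A Single Coset}

\begin{theorem}
\label{thm:two}
For all $m\ge1$, all even $q$, and all $f:\Z_2^m\to\Z_q$,
\[
P(f)\ge2-\frac{170(1+\ln m)}{q^2}\qquad\text{and}\qquad\max_{z\in\T^m}|F(z)|^2\ge2n.
\]
\end{theorem}
\begin{IEEEproof}
Allow $F$ to have arbitrary coefficients of modulus $1$. We prove the first bound for $M=n^{-1}\max_{z\in\mu_q^m}|F(z)|^2$. This suffices by \eqref{eq:P} with $\theta=0$, and the second bound follows by letting $q\to\infty$. We may assume that $q\ge4$ and $M<2$.

Write $F/\sqrt n=G+z_0H$, where $G$ and $H$ do not involve $z_0$. Put
\[
S=|G|^2+|H|^2,\qquad T=|G|^2-|H|^2.
\]
On $\mu_q^{m-1}$ these functions have means $1$ and $0$. Averaging over $z_0$ shows that $|T|\le S<2$. Both are combinations of the monomials $z^u$ with $u_j\in\{-1,0,1\}$, which are orthonormal.

We fix the variables one at a time. Suppose that $l$ of them are still free, and let $\bar S,\bar T$ be the means over the free variables. Fixing $z_j$ changes these means by $\re(\alpha_jz_j)$ and $\re(\gamma_jz_j)$, for some $\alpha_j,\gamma_j\in\Cn$. Parseval's identity gives $\sum_j|\gamma_j|^2/2\le4$, so some $j$ has $|\gamma_j|^2\le8/l$. Choose $u\in\mu_q$ with $|\re(\gamma_ju)|\le|\gamma_j|\pi/q$. Averaged over $z_j=\pm u$, the quantity $\bar S-\bar T^2$ decreases by exactly $(\re(\gamma_ju))^2$. For one of the two signs, it therefore decreases by at most $8\pi^2/(q^2l)$.

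We arrive at a point with $S-T^2\ge1-\kappa$, where $\kappa=8\pi^2(1+\ln m)/q^2$. If $\kappa>1/2$, the claim follows from $M\ge1$. Otherwise $S\ge1/2$, and a suitable $z_0\in\mu_q$ gives
\begin{align*}
M&\ge S+\sqrt{S^2-T^2}\,\cos\frac\pi q\ge\Big(2S-\frac{T^2}S\Big)\cos\frac\pi q\\
&\ge2(1-\kappa)\cos\frac\pi q\ge2-2\kappa-\frac{\pi^2}{q^2}.
\end{align*}
Since $17\pi^2<170$, the theorem follows.
\end{IEEEproof}

The Golay cosets have $P(f)\le2$. Hence the least PMEPR of a coset tends to $2$ whenever $q^2/(1+\ln m)\to\infty$.

\subsection{Unions of Cosets}

We next show that a large union of cosets must contain a word of large PMEPR.

\begin{theorem}
\label{thm:few}
If $1\le C=o(m)$, then $N_q(m,C)\le\exp((1+o(1))\,C\,\Xi)$.
\end{theorem}

We reveal a random codeword one symbol at a time and show that the symbols are highly predictable. Otherwise a Riesz product built from the prediction errors would locate a peak. Hal\'asz \cite{Hal} used Riesz products in a similar way as test functions for discrepancy. Here the product is adaptive, and it is truncated in order to obtain the sharp constant.

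Fix $0<\eta\le1/10$. Let $X$ be uniform on
\[
\cS=\{X\in\mu_q^n:\|X\|^2\le Cn\},
\]
which we may assume to be nonempty. Let $i_1,\dots,i_n$ be an independent, uniformly random ordering of the indices. Let $\cF_t$ be generated by the pairs $(i_s,X_{i_s})$ with $s\le t$, and write $\E_t$ for expectation given $\cF_t$. Define
\[
Y_t=X_{i_t}-\E[X_{i_t}\mid\cF_{t-1},i_t],\qquad v_t=\E_{t-1}|Y_t|^2\le1,
\]
\[
\ell=m\ln q,\qquad V=(1+10\eta)Cn/\ell,\qquad T=n-\lceil n/m^2\rceil.
\]
For $t\le T$ each index has conditional probability at most $m^2/n$ of being $i_t$. Hence
\begin{equation}
\label{eq:weight}
\E_{t-1}\big[|Y_t|^2\one_{\{i_t=i\}}\big]\le m^2/n\qquad\text{for all }i.
\end{equation}
Let $\chi_t$ be the indicator of the event $v_1+\dots+v_t\le V$. It is $\cF_{t-1}$-measurable.

\begin{lemma}
\label{lem:predict}
We have $\Pr(\chi_T=1)\ge1-(1+4\eta)^{-1/2}-o(1)$.
\end{lemma}
\begin{IEEEproof}
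Put $\lambda^2=4(1-3\eta)\ell/V$ and $J=e^{(1-\eta)\ell}$, and note that $\lambda^2n=O(m^2)$. Define functions on $\cG$ by $\rho_0=1$ and
\[
\rho_t=\rho_{t-1}+\lambda\chi_t\,\trho_{t-1}\re(Y_t\psi_{i_t}),\qquad\trho_t=\rho_t\one_{\{\rho_t\le J\}}\qquad(t\le T).
\]
Since $|Y_t|\le2$ and $\lambda=o(1)$, we have $\rho_t\ge0$. For each $g$, the sequence $\rho_t(g)$ is a martingale with mean $1$. Put $a_t=\int\trho_t$. All estimates below are uniform in $t$.

\emph{Step 1: Truncation removes little mass.}
We have
\[
\E_{t-1}\big(\re(Y_t\psi_{i_t})\big)^2=\tfrac12(v_t+\re W_t),\qquad W_t=\E_{t-1}[Y_t^2\psi_{i_t}^2].
\]
Here $|W_t|\le1$. By \eqref{eq:weight} and Lemma~\ref{lem:spec}(ii), $|W_t|\le m^{-3}$ outside a set of measure $q^{-m}e^{o(m)}$. Let $I_t=\int\rho_t^{1+\eta}$. Taylor's formula gives, with $\kappa=\eta(1+\eta)/4+o(1)$,
\[
\E_{t-1}I_t\le\big(1+\kappa\lambda^2(\chi_tv_t+m^{-3})\big)I_{t-1}+\lambda^2J^{1+\eta}q^{-m}e^{o(m)}.
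\]
The last terms have sum $o(1)$, because $J^{1+\eta}q^{-m}=e^{-\eta^2\ell}$. Thus $I_t$, divided by the product of the first $t$ factors in large parentheses, has expectation at most $1+o(1)$. That product never exceeds
\[
\exp\big(\kappa\lambda^2(V+n/m^3)\big)\le\exp\big(\eta(1-2\eta)\ell+o(m)\big).
\]
Consequently,
\begin{equation}
\label{eq:mass}
0\le1-\E a_t\le J^{-\eta}\,\E I_t\le e^{-\eta^2\ell+o(m)}.
\end{equation}

\emph{Step 2: The density remains spread out.}
For a real function $h$ on $\cG$ define
\begin{align*}
\cE(h)&=\frac1n\sum_{i,j}\Big(\Big|\int h\psi_i\bar\psi_j\Big|^2+\Big|\int h\psi_i\psi_j\Big|^2\Big)\\
&=2n\iint h(g)h(g')\big(\re K(g-g')\big)^2\,dg\,dg'.
\end{align*}
This quadratic form is positive semidefinite, it is monotone on nonnegative functions, and $\cE(1)=1$. Let $h=\trho_{t-1}$. The Cauchy--Schwarz inequality and \eqref{eq:weight} give
\begin{align*}
\E_{t-1}\cE\big(h\re(Y_t\psi_{i_t})\big)&\le\frac{m^2}n\sum_i\big(\cE(h\re\psi_i)+\cE(h\im\psi_i)\big)\\
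&=2nm^2\iint h(g)h(g')\big(\re K(g-g')\big)^3\,dg\,dg'\\
&\le m^{-8}\cE(h)+e^{-\eta\ell+o(m)}\int h.
\end{align*}
In the last line we split the integral according to whether $|K|<m^{-10}$. On the remaining part we used $h\le J$, Lemma~\ref{lem:spec}(i), and $nJ(2q)^{-m}=e^{-\eta\ell}$.

Since $\rho_t$ is a martingale and $0\le h\le\rho_{t-1}$, it follows that
\[
\E\,\cE(\rho_t)\le(1+\lambda^2m^{-8})\,\E\,\cE(\rho_{t-1})+\lambda^2e^{-\eta\ell+o(m)}.
\]
Hence $\E\,\cE(\trho_t)\le\E\,\cE(\rho_t)\le1+O(m^{-6})$. In $\cE(\trho_t)$, the terms of the first kind with $i=j$ contribute exactly $a_t^2$. Together with \eqref{eq:mass}, this yields
\begin{equation}
\label{eq:energy}
\E\big(\cE(\trho_t)-a_t^2\big)=O(m^{-6}),\qquad\E(a_t-1)^2=O(m^{-6}).
\end{equation}

\emph{Step 3: Testing the codeword.}
Let $r_t\in\Cn^n$ have entries $\int\rho_t\bar\psi_j$, so that $r_0=0$. If $\mathbf e_i$ denotes the $i$th unit vector, then
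\[
r_t-r_{t-1}=\frac{\lambda\chi_t}2\big(a_{t-1}Y_t\,\mathbf e_{i_t}+\Delta_t\big),
\]
where the $j$th entry of $\Delta_t$ is
\[
Y_t\one_{\{j\ne i_t\}}\int\trho_{t-1}\psi_{i_t}\bar\psi_j+\bar Y_t\int\trho_{t-1}\bar\psi_{i_t}\bar\psi_j.
\]
The $\Delta_t$ are martingale differences. By \eqref{eq:weight}, their Euclidean norms satisfy
\[
\E_{t-1}|\Delta_t|^2\le2m^2\big(\cE(\trho_{t-1})-a_{t-1}^2\big).
\]
Orthogonality and \eqref{eq:energy} now give $\E|\lambda\sum_{t\le T}\chi_t\Delta_t|^2=O(m^{-2})$.

We have $\int\rho_TL_X=\re\sum_jX_j\bar r_{T,j}$ and $\E_{t-1}[X_{i_t}\bar Y_t]=v_t$. Since $L_X\le\sqrt{Cn}$ everywhere and $X$ has Euclidean norm $\sqrt n$, we obtain
\begin{align*}
\sqrt{Cn}\ge\E\int\rho_TL_X&=\frac\lambda2\,\E\sum_{t\le T}\chi_ta_{t-1}v_t+O(\sqrt n/m)\\
&=\frac\lambda2\,\E\sum_{t\le T}\chi_tv_t+o(\sqrt n).
\end{align*}
The last equality uses $\E|a_t-1|=O(m^{-3})$ and $\lambda n=O(m\sqrt n)$.

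If $\chi_T=0$, then $\sum_{t\le T}\chi_tv_t>V-1$. On the other hand,
\[
\lambda V/2=\sqrt{(1-3\eta)(1+10\eta)Cn}\ge\sqrt{(1+4\eta)Cn}.
\]
Therefore $\Pr(\chi_T=0)\le(1+4\eta)^{-1/2}+o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:few}]
Put $\delta=C/m$. We claim that, for large $m$, a distribution on $\mu_q$ with variance $v$ has entropy at most
\begin{equation}
\label{eq:entropy}
\frac{v\ln(1/\delta)}{(1-\eta)d^2}+2q\delta.
\end{equation}
Let the most likely symbol have probability $1-p$. The variance is half the mean squared distance between two independent samples, so $v\ge d^2p(1-p)$. If $p\le\eta$, compare with the distribution that gives mass $\delta$ to each other symbol. Gibbs' inequality bounds the entropy by $p\ln(1/\delta)+2q\delta$, which is at most \eqref{eq:entropy}. If $p>\eta$, then $v\ge d^2\eta/q$, and \eqref{eq:entropy} exceeds $\ln q$. This proves the claim.

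Let $e^{-h_t}$ be the probability of the observed symbol $X_{i_t}$, given $\cF_{t-1}$ and $i_t$. As $X$ is uniform, $h_1+\dots+h_n=\ln|\cS|$ for every outcome. By \eqref{eq:entropy},
\[
\sum_{t\le T}\chi_t\,\E_{t-1}h_t\le\frac{V\ln(1/\delta)}{(1-\eta)d^2}+2q\delta n=\Big(\frac{1+10\eta}{1-\eta}+o(1)\Big)C\,\Xi.
\]
Since $\E_{t-1}h_t^2=O(1)$, the martingale sum $\sum_{t\le T}\chi_t(h_t-\E_{t-1}h_t)$ has variance $O(n)$. The nonnegative sum $\sum_{t>T}h_t$ has mean $O(n/m^2)$. So, with probability $1-o(1)$, both are at most $n/m=o(C\,\Xi)$. By Lemma~\ref{lem:predict}, this happens for some outcome with $\chi_T=1$, and then $\chi_t=1$ for all $t\le T$. Hence
\[
\ln N_q(m,C)\le\ln|\cS|\le\Big(\frac{1+10\eta}{1-\eta}+o(1)\Big)C\,\Xi,
\]
and $\eta$ is arbitrarily small.
\end{IEEEproof}

Theorem~\ref{thm:kernel} with $k=0$ gives the Golay cosets, so Theorem~\ref{thm:many} applies with $C_0=2$. Combining it with Theorem~\ref{thm:few}, we obtain our main result.

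\begin{corollary}
\label{cor:main}
Fix an even $q$ and $\eps>0$, and let $2+\eps\le C=o(m)$. Then
\[
(1-o(1))(\sqrt C-\sqrt2)^2\,\Xi\ \le\ \ln N_q(m,C)\ \le\ (1+o(1))\,C\,\Xi.
\]
In particular, the largest $q$-ary rate of a union of cosets of $\RM_q(1,m)$ with PMEPR at most $C$ is $\Theta((\ln m)/m)$ for each fixed $C>2$. If $C\to\infty$ and $C=o(m)$, this rate is
\[
(1+o(1))\,\frac{C\ln(m/C)}{4\sin^2(\pi/q)\,(\ln q)^2\,m}.
\]
\end{corollary}

\section{Construction Examples}
\label{sec:examples}

\subsection{Kernels with PMEPR Close to 2}

Take a standard Golay pair $(a,b)$ in $k\ge1$ variables, so that $|A|^2+|B|^2=2^{k+1}$ on $\T^k$. Let $a'$ be obtained from $a$ by adding $1$ to the value at the origin. This changes $A$ by a constant of modulus $d$, so
\[
2\le\Lambda(a',b)\le(\sqrt2+d\,2^{-k/2})^2.
\]
The coefficients $c_u$ with $\pm u\in\{0,1\}^k\setminus\{0\}$ now have modulus $d$, and the others are unchanged. By \eqref{eq:star}, Schmidt's bound is $2+2d(1-2^{-k})$. For $q=2$ it tends to $6$ as $k\to\infty$, whereas the bound of Theorem~\ref{thm:kernel} tends to $2$.

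\subsection{The Kernels Considered by Schmidt}

For $q=4$, the kernel
\[
a=2x_0x_1+2x_1x_2,\qquad b=2x_0x_2+2x_1x_2+x_0+x_1
\]
gives the bound $5$ in \cite[Section~VI-A]{Sch}. Both $A$ and $B$ have the form $(1+u)(1+w)+v(1-u)(1-w)$ with $u,v,w\in\T$, so their moduli are at most $4$. Both equal $4$ at $y=(1,-1,1)$. Hence the optimal bound is $\Lambda(a,b)=4$.

For the kernels $a=\frac q2x_0x_1$ and $b=a+(\alpha+\frac q2)x_0+\beta x_1$ of \cite[Section~VI-B]{Sch}, the only nonconstant monomials in $|A|^2+|B|^2$ are $(y_0y_1)^{\pm1}$ and $(\bar y_0y_1)^{\pm1}$. The phases of $y_0y_1$ and $\bar y_0y_1$ can be chosen independently, so equality holds in \eqref{eq:star}. Schmidt's bounds for these kernels are therefore optimal for every even $q$. For $q=4$ this includes the bounds $3$ and $2+\sqrt2$, for which \cite{Sch} gives the lower bound $2.5$.

\section{Concluding Remarks}
\label{sec:concl}

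We have found the optimal PMEPR bound for every kernel and the order of the optimal rate for every fixed $C>2$. The rate is determined asymptotically when $C\to\infty$ and $C=o(m)$. Corollary~\ref{cor:main} also shows the cost of the coset structure: a rate bounded away from zero requires PMEPR $\Omega(\ln n)$, in contrast with the unrestricted codes of \cite{SH}.

Three questions remain open. First, for fixed $C$ the constants $(\sqrt C-\sqrt2)^2$ and $C$ in Corollary~\ref{cor:main} do not match. Second, Theorem~\ref{thm:two} proves Schmidt's conjecture only asymptotically, for alphabets much larger than $\sqrt{1+\ln m}$. It does not decide whether cosets with PMEPR below $2$ exist for a fixed $q$ divisible by $4$. Third, Theorem~\ref{thm:many} is an existence result, and we do not give efficient encoders or decoders for its codes.

\end{document}
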